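# When is ST a product? A classification of three-valued languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blomet and Égré proved that, for the strong Kleene connectives, strict-tolerant consequence is the relational product of strict and tolerant consequence. They asked whether this holds for other truth tables, and whether the connecting formula can always be an interpolant. We answer both questions for every three-valued language with a negation and a conjunction that are classical on classical inputs. The other connectives are arbitrary. The product identity holds as soon as it holds for inferences in three variables, and it does not imply interpolation. The dual identity, for tolerant-strict consequence, holds exactly in the monotone languages.

## 1. Introduction

### The problem

Let $T=\{0,u,1\}$ and $B=\{0,1\}$. Values in $B$ are called *defined*. A *language* is a set of connectives, each interpreted by an operation on $T$. We require only that it contain the constants $0,1$, and connectives $\neg,\wedge$ that are classical on $B$. We write $C$ for its *clone*, the set of operations defined by formulas, and identify formulas with these operations. The constant $u$ is written $\lambda$; it may or may not belong to $C$.

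Put $s=\{1\}$ and $t=\{u,1\}$. For $x,y\in\{s,t\}$ and finite sets of formulas $\Gamma,\Delta$, write $\Gamma\models_{xy}\Delta$ if every valuation sending all of $\Gamma$ into $x$ sends some member of $\Delta$ into $y$. A *connecting formula* for $\Gamma\Rightarrow\Delta$ is a formula $\chi$ with $\Gamma\models_{ss}\chi$ and $\chi\models_{tt}\Delta$. An inference that has one is $st$-valid. We study three properties of a language.

- **(P), product.** Every $st$-valid inference has a connecting formula.
- **(I), interpolation.** Every $st$-valid inference $\Gamma\Rightarrow\Delta$ has a connecting formula all of whose variables occur in both $\Gamma$ and $\Delta$.
- **(S), sum.** $\Gamma\models_{ts}\Delta$ if and only if every $\chi$ satisfies $\Gamma\models_{tt}\chi$ or $\chi\models_{ss}\Delta$.

Let (P₃) be (P) restricted to inferences in at most three variables. Requiring the constants $0,1$ loses nothing for (P), since a connecting formula for $\emptyset\Rightarrow p,\neg p$ must be identically $1$.

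Order $T$ by $u<0$ and $u<1$, and order $T^n$ coordinatewise. *Monotone* always refers to this order. A *scheme* is a choice of tables for $\neg,\wedge,\vee$ that are classical on $B$. There are $3^{11}$ schemes, of which sixteen are monotone.

### Previous results

Blomet and Égré [4] proved (P) and (S) for the strong Kleene scheme with $0,1,\lambda$. Milne [8] had proved the corresponding interpolation theorem for that scheme without constants; see also Přenosil [9]. Da Ré, Szmuc, Chemla and Égré [5] found all tables for $\neg,\wedge,\vee$ that make $\models_{st}$ classical. This led Blomet and Égré to ask about (P) and (I) beyond the strong Kleene scheme.

The best subsequent results I know concern the sixteen monotone schemes. Blomet [2] determined which of them have this kind of interpolation, in the language without constants and for several pairs of consequence relations. Blomet and Da Ré [3] showed that, for these schemes, the transitive closure of the union of an $ss$-logic and a $tt$-logic is classical logic.

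### New results

Write a unary operation $f$ as $\langle f(0),f(u),f(1)\rangle$. A *test* is a nonconstant unary operation with values in $B$. It is a *truth test* if $f(0)\ne f(1)$. The only other tests are Halldén's meaningfulness operator $\#=\langle1,0,1\rangle$ [6] and its negation.

An operation is *strict* in an argument if it returns $u$ whenever that argument is $u$. It is *blind* in an argument if changing that argument from $0$ to $1$ never changes its value. It is *stable* (Berry [1]) if it is monotone and preserves the meet $a\sqcap b$ of any two points with a common upper bound.

We use four further operations.

- Strong Kleene disjunction $\vee_K$ is the maximum for the linear order $0,u,1$.
- McCarthy's conditional [7], $\mathrm{ite}(x,y,z)$, is $y$ if $x=1$, is $z$ if $x=0$, and is $u$ if $x=u$.
- Parallel convergence $c(x,y)$ is $u$ if $x=y=u$, and is $1$ otherwise.
- The following variant of the Berry–Plotkin function (see [10]) is stable and agrees with $\mathrm{ite}$ on $B^3$:

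$$
G(x,y,z)=\begin{cases}
1&\text{if } x=y=1,\text{ or } x=0\text{ and } z=1,\\
0&\text{if } y=z=0,\text{ or }(x,y,z)\in\{(1,0,1),(0,1,0)\},\\
u&\text{otherwise.}
\end{cases}
$$

The *weak* Kleene connectives are the extensions of $\neg,\wedge,\vee$ that are strict in every argument. Five clones occur in the answer:

- $\mathsf W$, generated by the weak connectives and $0,1,\lambda$;
- $\mathsf W^c$, generated by $\mathsf W$ and $c$;
- $\mathsf{Str}$, all operations that are strict in each argument on which they depend;
- $\mathsf{Stab}$, all stable operations;
- $\mathsf{Mon}$, all monotone operations.

**Theorem 1.** Every language falls under exactly one row of the following table, which determines (P) and (I).

| | $C$ contains | (P) holds | (I) holds |
|---|---|---|---|
| (a) | a truth test | always | always |
| (b) | $\#$, but no truth test | always | iff each member of $C$ is, in each argument, strict or blind |
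| (c) | neither a test nor $\lambda$ | iff $\mathrm{ite}\notin C$ or $G\in C$ | iff $\mathrm{ite}\notin C$ or $\vee_K\in C$ |
| (d) | $\lambda$, but no test | iff $C$ is $\mathsf W$, $\mathsf W^c$, $\mathsf{Str}$, $\mathsf{Stab}$ or $\mathsf{Mon}$ | iff $C$ is $\mathsf W$, $\mathsf W^c$, $\mathsf{Str}$ or $\mathsf{Mon}$ |

Moreover, (P) is equivalent to (P₃) in every language.

**Theorem 2.** A language has (S) if and only if all its connectives are monotone.

The two main theorems of [4] are the case $C=\mathsf{Mon}$.

**Corollary 3.**

1. Of the $3^{11}$ schemes, taken with $0,1$ and with or without $\lambda$, exactly eight fail (P). They are the monotone schemes in which neither $\wedge$ nor $\vee$ is strong and not both are weak. All other schemes have (I).
2. (P) does not imply (I), even for finite monotone languages without $\lambda$.
3. (P) is decidable from the truth tables of a finite language.
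4. The three variables in (P₃) cannot be reduced to two.

The interpolation statements for the sixteen monotone schemes overlap with [2,8], and I claim no novelty for them. What is new is the classification for arbitrary connectives, the three-variable criterion, and the separation of (P) from (I). The proofs are self-contained.

## 2. Preliminaries and case (a)

Two points of $T^n$ are *compatible* if they have a common upper bound. Otherwise they *clash*: in some coordinate one is $0$ and the other is $1$. A *completion* of $a$ is a point of $B^n$ above $a$. The *cone* of $a$ is ${\uparrow}a=\{b:b\ge a\}$. The *pattern* of $a$ is $\{i:a_i\in B\}$, and $K_D$ is the set of points with pattern $D$. We identify $K_D$ with $B^D$.

The *domain* of an operation is the set of points where its value is defined. A monotone operation is stable exactly when its domain is closed under meets of compatible points. Equivalently, its domain is a disjoint union of cones, namely those of its minimal points.

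An operation *separates* $X$ from $Y$ if it is $1$ on $X$ and $0$ on $Y$. The sets are *separable* if some member of $C$ does this. Negation shows that separability is symmetric.

Given $\Gamma\Rightarrow\Delta$, let $X$ be the set of valuations giving every premise the value $1$. Let $Y$ be the set giving every conclusion the value $0$. The inference is $st$-valid exactly when $X\cap Y=\emptyset$, and a formula is connecting exactly when it separates $X$ from $Y$. Variables foreign to the inference can be replaced by $1$.

Let $X',Y'$ be the projections of $X,Y$ to the shared variables. If $X,Y$ are disjoint, so are $X',Y'$, because the unshared variables of the two sides can be assigned independently. Property (I) says that $X',Y'$ are then separable.

**Proof of Theorem 1(a).** The $B$-valued members of $C$ are closed under Boolean combinations. So we may take the truth test to be $\tau=\langle0,m,1\rangle$, with $m\in B$.

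If $m=0$, then $F=\bigwedge_{\gamma\in\Gamma}\tau(\gamma)$ is the characteristic function of $X$. If $m=1$, then $F=\bigwedge_{\delta\in\Delta}\neg\tau(\delta)$ is that of $Y$. Call this set $Z$ and its projection $Z'$. It suffices to show that the characteristic function of $Z'$ is in $C$.

Suppose some $B$-valued unary $\sigma\in C$ has $\sigma(u)\ne\sigma(m)$. Then $\sigma$ and $\tau$ together distinguish all three values, so every $B$-valued operation is in $C$.

Otherwise $F(a)=F(\tau(a_1),\dots,\tau(a_n))$ for all $a$. To see this, substitute one variable for all the undefined entries of $a$, and constants for the other entries. Hence membership in $Z$, and so in $Z'$, depends only on the $\tau$-values of the coordinates. The characteristic function of $Z'$ is then a Boolean combination of the $\tau(p)$ with $p$ shared. ∎

**Lemma 4.** If $C$ has no truth test, then $\neg$ and $\wedge$ are monotone, and $C$ contains the weak connectives.

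*Proof.* None of $\neg x$, $x\wedge x$, $x\wedge1$, $1\wedge x$ is a truth test, so each is $u$ at $u$. If $0\wedge u=1$, then $\neg(0\wedge x)\wedge x=\langle0,1,1\rangle$ is a truth test. Hence $0\wedge u\in\{0,u\}$, and symmetrically $u\wedge0\in\{0,u\}$. This proves monotonicity.

Put $e(x)=\neg(x\wedge\neg x)=\langle1,u,1\rangle$. Then $\neg\big(\neg(x\wedge y)\wedge(e(x)\wedge e(y))\big)$ is weak conjunction. ∎

**Conventions for §§3–6.** The clone $C$ has no truth test, and $\wedge,\vee$ denote the *weak* connectives. Every Boolean function, extended to be strict in all its arguments, is in $C$. In particular, for $b\in B$, the clone contains the operation $\kappa_b(x_1,\dots,x_k)$ that is $b$ if all arguments are defined and $u$ otherwise.

A *truth set* is a set $f^{-1}(1)$ with $f\in C$. Truth sets are closed under finite intersections, and they include all cones. The sets $X,Y$ of an inference are the truth sets of
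$$f=\bigwedge_{\gamma\in\Gamma}\gamma,\qquad g=\bigwedge_{\delta\in\Delta}\neg\delta. \tag{1}$$
Conversely, any two truth sets arise from an inference $f\Rightarrow\neg g$. Thus **(P) says that disjoint truth sets are separable**, and (P₃) says this in $T^n$ for $n\le3$.

We also use the usual argument for classical interpolation.

**Lemma 5.** Let $A,A'\subseteq B^n$ be disjoint, and let membership in them depend only on the coordinates in $S$ and $S'$ respectively. Then a Boolean function of the coordinates in $S\cap S'$ separates them.

*Proof.* Their projections to $S\cap S'$ are disjoint, since a common point of the projections would extend to a point of $A\cap A'$. ∎

## 3. Case (b)

Assume $\#\in C$. Then $C$ contains the characteristic function $1_D$ of each $K_D$. It also contains every $\langle b,v,b\rangle$ with $b\in B$ and $v\in T$.

To separate $X$ from $Y$, it suffices to find for each $D$ some $\chi_D\in C$ that is defined on all of $X\cup Y$ and separates $X\cap K_D$ from $Y\cap K_D$. A separator is then
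$$\bigvee_D(1_D\wedge\chi_D). \tag{2}$$

### The product property

Let $X,Y\subseteq T^n$ be disjoint truth sets of $f,g\in C$. Fix $D$.

Suppose some $B$-valued member of $C$ is nonconstant on $K_D$. Then it differs at two points of $K_D$ that differ in a single coordinate. Fix the other coordinates in $D$ by constants, and put any $x_k$ with $k\in D$ in that coordinate. The result is $B$-valued and equals $x_k$ or $\neg x_k$ on $K_D$. A Boolean combination of these operations serves as $\chi_D$.

So assume that **every $B$-valued member of $C$ is constant on $K_D$**.

**Claim.** Suppose $f|_{K_D}$ depends on $i\in D$, and $f(b)$ is defined at a point $b$ with $b_i=u$. Then:

1. $b_j$ is defined for some $j\notin D$;
2. $C$ contains a binary $h$ that is undefined exactly at $(u,u)$ and satisfies $h(x,u)=x$.

The same holds with $g$ in place of $f$.

*Proof.* Choose $a\in K_D$ at which flipping coordinate $i$ changes $f$. Both values are defined, because $\#f$ is constant on $K_D$. In $f$, put $x$ in place $i$, and in each place $j\ne i$ put
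$$
\begin{cases}
\langle a_j,b_j,a_j\rangle(x)&\text{if } j\in D,\\
\kappa_{b_j}(z)&\text{if } j\notin D,\ b_j\in B,\\
\kappa_1(x,z)&\text{if } j\notin D,\ b_j=u.
\end{cases}
$$
After negating if necessary, we get $h(x,z)\in C$ with $h(0,u)=0$ and $h(1,u)=1$. Also $h(x,0)=h(x,1)$. The value $h(u,1)$ is $f(b)$ or its negation, so it is defined.

Since $\#h(x,1)$ is not a truth test, $h(0,1)$ and $h(1,1)$ are both defined or both undefined. In the second case $h(x,h(x,1))$ would be a truth test. So $h$ is defined at all points other than $(u,u)$.

If $h(u,u)$ were defined, $h$ would be $B$-valued. But $h(x_i,x_j)$ is nonconstant on $K_D$ for $j\notin D$. If there is no such $j$, then $z$ does not occur in $h$, and $h(x_i,0)$ is nonconstant on $K_D$. Either way our assumption is contradicted. So $h(u,u)=u$, which proves item 2.

If item 1 failed, the substitution would send $(x,z)=(u,u)$ to $b$, and $h(u,u)$ would be defined. ∎

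Let $i$ be a coordinate on which both $f|_{K_D}$ and $g|_{K_D}$ depend. We find $r_i\in C$ that equals $x_i$ on $K_D$ and is defined on $X\cup Y$.

If $x_i$ is defined on $X\cup Y$, take $r_i=x_i$. Otherwise the Claim supplies $h$. Nesting $h$ over the variables $x_j$ with $j\notin D$ gives an operation $w$ that is defined exactly when one of these variables is. Put $r_i=h(x_i,w)$. On $K_D$ we have $w=u$, so $r_i=x_i$. At a point of $X\cup Y$ where $x_i=u$, item 1 shows that $w$ is defined. So $r_i$ is defined throughout $X\cup Y$.

By Lemma 5, a Boolean function of these coordinates $i$ separates $X\cap K_D$ from $Y\cap K_D$. Applying it to the $r_i$ gives $\chi_D$. This proves (P).

### Interpolation

Suppose every member of $C$ is strict or blind in each argument. Take a valid inference and $f,g$ as in (1). Let $S_f,S_g$ be the sets of shared variables in which $f,g$ respectively are strict.

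For each pattern $D$ of the shared variables, blindness shows that membership in $X'\cap K_D$ depends only on $S_f\cap D$. Likewise, membership in $Y'\cap K_D$ depends only on $S_g\cap D$. Lemma 5 gives a separator $\chi_D$ in the variables $S_f\cap S_g\cap D$. These variables are defined on all of $X'\cup Y'$, so (2) separates $X'$ from $Y'$.

Conversely, suppose some $f\in C$ is neither strict nor blind in its first argument. Negating that argument or the value if necessary, we find tuples $a,b$ with
$$f(1,a)=1\ne f(0,a),\qquad f(u,b)\in B.$$
Choose completions $a',b'$ of $a,b$, and put $y_j=\langle a'_j,b'_j,a'_j\rangle(x)\wedge\kappa_1(z_j)$. Using $\#$, form the $B$-valued operations

- $A$, saying that $x$ is defined and the tuple $z$ has the pattern of $a$;
- $E$, saying that $x=u$ and $z$ has the pattern of $b$.

Then $y=a$ when $A=1$, and $y=b$ when $E=1$. So $F=(A\wedge f(x,y))\vee E$ attains the value $1$ with $x=1$ and with $x=u$, but not with $x=0$. Thus $F\Rightarrow x$ is $st$-valid. Its only possible interpolant is the truth test $\langle0,1,1\rangle$, so (I) fails. This proves Theorem 1(b). ∎

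## 4. Sound clones

Call $C$ *sound* if, whenever $f\in C$ and $f(a)$ is defined, $f(b)=f(a)$ for every completion $b$ of $a$. Monotone clones are sound.

**Lemma 6.** A sound clone has (I) if either

1. $\vee_K\in C$; or
2. every $f\in C$ is strict in each argument on which its restriction to Boolean inputs depends.

*Proof.* Take a valid inference. By soundness, $X,Y$ and hence $X',Y'$ are closed under completions. So every point of $X'$ clashes with every point of $Y'$.

Under condition 1 we use the normal form of [4,8]. For $a\in X'$, take the strong conjunction of the literals true at $a$. It is $1$ at $a$ and $0$ on $Y'$. The strong disjunction of these conjunctions separates $X'$ from $Y'$.

Under condition 2, take $f,g$ as in (1). Let $S,S'$ be the sets of variables on which their Boolean restrictions depend. Lemma 5 gives a function $\beta$ of the variables in $S\cap S'$ that separates the Boolean points of $X$ from those of $Y$. These variables are shared, and they are defined at every $a\in X\cup Y$. So $\beta$ has the same value at $a$ as at a completion of $a$, and it separates $X$ from $Y$. ∎

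**Lemma 7.** Let $C$ be sound and contain $\mathrm{ite}$. Then (I) implies $\vee_K\in C$, and (P₃) implies $G\in C$.

*Proof.* An interpolant for $\mathrm{ite}(p,q,r)\Rightarrow q,r$ is $1$ when $q=1$ or $r=1$, and is $0$ at $(0,0)$. Soundness forces the value $u$ at the other three points. So it is $\vee_K$.

Now assume (P₃). If $\chi$ separates the truth set of $f$ from that of $g$, their union is the truth set of $\mathrm{ite}(\chi,f,g)$. Hence disjoint unions of cones in $T^3$ are truth sets. These include
$$
\begin{aligned}
X&=G^{-1}(1)={\uparrow}(1,1,u)\cup{\uparrow}(0,u,1),\\
Y&=G^{-1}(0)={\uparrow}(u,0,0)\cup\{(1,0,1)\}\cup\{(0,1,0)\}.
\end{aligned}
$$
Let $f,g$ have truth sets $X,Y$, and let $\chi$ separate $X$ from $Y$. Then $H=\mathrm{ite}(\chi,f,\neg g)$ agrees with $G$ on $X\cup Y$.

Suppose $H$ is defined at some $a\notin X\cup Y$. Then either $\chi(a)=1$ and $f(a)=0$, or $\chi(a)=g(a)=0$. The same holds at a completion of $a$, which therefore lies in neither $X$ nor $Y$. This contradicts $B^3\subseteq X\cup Y$. So $H=G$. ∎

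**Lemma 8.** If $G\in C$ and three sets are pairwise separable, then each is separable from the union of the other two.

*Proof.* Let $\sigma$ separate $Z_1$ from $Z_0$, and let $\chi_i$ separate $Z_i$ from $Z_2$ for $i=0,1$. Then $G(\sigma,\chi_1,\chi_0)$ separates $Z_0\cup Z_1$ from $Z_2$. ∎

McCarthy's conjunction is $m(x,y)=\mathrm{ite}(x,y,0)$. It defines the conditional:
$$\mathrm{ite}(x,y,z)=m(x,y)\vee m(\neg x,z). \tag{3}$$

## 5. Case (c)

Assume $C$ contains neither a test nor $\lambda$. Every member of $C$ is defined on Boolean inputs, since otherwise substituting constants would define $\lambda$.

The clone is sound. Indeed, let $f(a)$ be defined and let $b$ be a completion of $a$. Put the constant $a_j$ in place $j$ when $a_j\in B$, and $\kappa_{b_j}(x)$ otherwise. The result is $\langle f(b),f(a),f(b)\rangle$. It is $B$-valued and not a test, so it is constant.

**Lemma 9.** If $\mathrm{ite}\notin C$, then (I) holds.

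*Proof.* Suppose condition 2 of Lemma 6 fails, say for the first argument of $f$. After negations we have a Boolean tuple $a$ and a tuple $b$ with
$$f(0,a)=0,\qquad f(1,a)=1,\qquad f(u,b)=0.$$
Let $b'$ be a completion of $b$. Put $y_j=\langle b'_j,u,a_j\rangle(z)$ if $b_j\in B$, and $y_j=\langle b'_j,u,a_j\rangle(z)\wedge\kappa_1(x)$ otherwise. Consider $M(z,x)=\kappa_1(z)\wedge f(x,y)$.

Clearly $M(u,x)=u$ and $M(0,u)=f(u,b)=0$. For $x\in B$ we have $M(1,x)=f(x,a)=x$, and $M(0,x)=f(x,b')=0$ by soundness. Soundness then gives $M(1,u)=u$. So $M=m$, and (3) puts $\mathrm{ite}$ in $C$, a contradiction. ∎

A sound clone need not be monotone. The next lemma deals with this.

**Lemma 10.** Suppose $\mathrm{ite}\in C$ and $C$ is not monotone. For every $a\in T^n\setminus B^n$, some $k_a\in C$ is $u$ at $a$ and $1$ everywhere else.

*Proof.* Choose $f\in C$ and points $p\le q$ with $f(p)\in B$ and $f(q)\ne f(p)$. Soundness gives $f(q)=u$. In place $j$ of $f$ put the constant $p_j$ if $p_j\in B$, put $\kappa_{q_j}(x)$ if $p_j=u\ne q_j$, and put $\kappa_1(x,z)$ if $q_j=u$. Apply $\kappa_1$ to the result, and call this operation $\iota(x,z)$.

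The substituted tuple is $p$ when $x=u$. It is $q$ when $x\in B$ and $z=u$, and it is Boolean when $x,z\in B$. So $\iota(x,z)=u$ exactly when $x\in B$ and $z=u$, and otherwise $\iota(x,z)=1$. It follows that $c(x,z)=\iota(\iota(x,z),z)$ is in $C$.

Let $w$ be obtained by nesting $c$ over the variables $x_j$ with $a_j=u$. Let $\ell$ be the conjunction of the literals true at $a$. Put
$$k_a=\iota(\mathrm{ite}(\ell,1,w),\,w).$$
This is undefined exactly when $w=u$ and $\ell=1$, that is, exactly at $a$. ∎

**Proposition 11.** If $\mathrm{ite},G\in C$, then (P) holds.

*Proof.* We separate disjoint truth sets $X,Y\subseteq T^n$ by induction on $|X|+|Y|$. If either is empty, a constant works. Assume both are nonempty.

Call a coordinate *fixed* on a set if it has one and the same Boolean value throughout that set. If some coordinate is fixed on $X$ and on $Y$ with opposite values, a literal separates them. Otherwise choose $b\in B^n$ that agrees with the fixed values of both sets. Since the sets are disjoint, we may assume by symmetry that $b\notin X$. Write $X=f^{-1}(1)$ with $f\in C$. Then $f(b)=0$.

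We construct $\sigma=(\sigma_1,\dots,\sigma_n)$, with all $\sigma_i\in C$, such that
$$\sigma(a)\ge a\ \ (a\in X),\qquad \sigma(a)=b\ \ (a\in Y). \tag{4}$$

If $i$ is fixed on $X$, let $\sigma_i$ be the constant $b_i$. Otherwise the sets $X^\varepsilon=\{a\in X:a_i=\varepsilon\}$, for $\varepsilon\in B$, are truth sets properly contained in $X$. Each is separable from $Y$ by induction, and $x_i$ separates them from each other. By Lemma 8, some $\sigma_i\in C$ equals $b_i$ on $X^{b_i}\cup Y$ and equals $1-b_i$ on $X^{1-b_i}$. This gives (4).

If $C$ is monotone, $f\circ\sigma$ is $1$ on $X$ and $0$ on $Y$.

If not, replace each $\sigma_i$ by its conjunction with all the $k_a$ for which $a\in X$ and $a_i=u$. This leaves $\sigma$ unchanged on $Y$ and makes it the identity on $X$. Again $f\circ\sigma$ separates $X$ from $Y$. ∎

Lemmas 6, 7 and 9 and Proposition 11 prove Theorem 1(c). They also show that (P₃) implies (P) in this case. ∎

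## 6. Case (d)

Assume $\lambda\in C$ and $C$ has no test.

**Step 1: (P₃) implies that $C$ is monotone.** If $C$ is not monotone, monotonicity fails at two points differing in one coordinate. Fixing the other coordinates by constants, and using negation, we get a unary $f\in C$ with $f(u)=1\ne f(0)$. Its truth set is $\{u\}$ or $\{u,1\}$. The complement is the truth set of $\kappa_1(x)$ or of $\neg x$. A separator of these complementary sets would be a test.

*From now on $C$ is monotone.*

**Step 2: if $C\not\subseteq\mathsf{Stab}$, then $c\in C$.** Take $f\in C$ that is defined at compatible points $a,b$ but not at $a\sqcap b$. In place $j$ put the constant $a_j$ if $a_j=b_j$, put $\kappa_{a_j}(x)$ if $b_j=u\ne a_j$, and put $\kappa_{b_j}(z)$ if $a_j=u\ne b_j$. Applying $\kappa_1$ to the result gives $c(x,z)$.

Let $\pi=\langle u,u,1\rangle$.

**Step 3: if $\pi\notin C$, then $C$ is $\mathsf W$ or $\mathsf W^c$, and (I) holds.** The domain of each $f\in C$ is a union of sets $K_D$. Otherwise flipping one Boolean coordinate would change definedness, and constants, negation and monotonicity would give $\pi$.

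Let $f\in C$ be $n$-ary and not identically $u$. It is defined at a completion of some point, hence on all of $B^n$. Let $\beta=f|_{B^n}$, viewed as a function of the set $S$ of arguments on which it depends.

Suppose $f$ is defined at a point whose coordinate $i$ is $u$. By monotonicity and the first paragraph, $f$ is defined at every point whose only undefined coordinate is $i$. Monotonicity then gives $i\notin S$. So $f$ is strict in every argument in $S$, and Lemma 6 gives (I).

It also follows that $f=\beta\wedge\kappa_1(f)$. The operation $\kappa_1(f)$ is obtained by nesting $c$ over the operations $\kappa_1((x_i)_{i\in D})$, where $D$ ranges over the minimal patterns in the domain of $f$. So $C\subseteq\mathsf W^c$, with equality if $c\in C$. If $c\notin C$, then $f$ is stable by Step 2. The patterns in its domain are then closed under intersection, so only one is minimal. Hence $C=\mathsf W$.

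Both clones do fall under this step. For each generator of $\mathsf W^c$, definedness depends only on the pattern of the input. Composition preserves this property, and $\pi$ lacks it.

**Step 4: if $\pi\in C$ and (P₃) holds, then $C=\mathsf{Str}$ or $\mathrm{ite}\in C$.** Every member of $\mathsf{Str}$ has the form $\beta\wedge\pi(\delta)$, where $\beta,\delta$ are strictly extended Boolean functions of the arguments on which it depends. So $\mathsf{Str}\subseteq C$.

If the inclusion is proper, some $f\in C$ depends on an argument, say the first, without being strict in it. By monotonicity, after possibly negating that argument, there are tuples $a,b$ with
$$f(u,a)=u,\qquad f(1,a)\in B,\qquad f(u,b)\in B.$$
The operations $y_j=\langle b_j,u,a_j\rangle(z)$ lie in $\mathsf{Str}$. The truth set of $\kappa_1\big(z,f(\pi(x),y)\big)$ consists of the pairs $(z,x)$ with $z=0$, together with $(1,1)$. Let $\chi$ separate it from $\{(1,0)\}$. Monotonicity gives $\chi(1,u)=u$. Hence $\kappa_1(z)\wedge\neg\chi(z,\neg x)=m(z,x)$, and $\mathrm{ite}\in C$ by (3).

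**Step 5: if $\mathrm{ite}\in C$ and (P₃) holds, then $C$ is $\mathsf{Stab}$ or $\mathsf{Mon}$.** Here $\pi(x)=\mathrm{ite}(x,1,\lambda)$ is in $C$, and $G\in C$ by Lemma 7. We first show $\mathsf{Stab}\subseteq C$. This is a version of Plotkin's observation that the Berry–Plotkin function defines all stable first-order functions (see [10]); we include a proof.

Fix a family of pairwise disjoint cones in $T^n$. Any two of them are separated by a literal. The unions of any two disjoint subfamilies are then separable, by induction on their total size: if both are nonempty and one has at least two members, split it into two nonempty parts and apply Lemma 8.

Write $e_U$ for the operation that is $1$ on $U$ and $u$ elsewhere. For a cone $U$, it is $\pi$ applied to a conjunction of literals. If $\chi$ separates $U$ from $V$, then $e_{U\cup V}=\mathrm{ite}(\chi,e_U,e_V)$. Also $e_\emptyset=\lambda$. So $e_U\in C$ for every disjoint union of cones $U$.

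Now let $f$ be stable, with $X=f^{-1}(1)$ and $Y=f^{-1}(0)$. Its domain is a disjoint union of cones, on each of which it is constant. So some $\chi\in C$ separates $X$ from $Y$, and
$$f=\chi\wedge e_{X\cup Y}\in C. \tag{5}$$

If $C\ne\mathsf{Stab}$, then $c\in C$ by Step 2. The truth set of $c(\pi(x),\pi(y))$ consists of the pairs with $x=1$ or $y=1$. A separator of this set from $\{(0,0)\}$ is $\vee_K$, as in Lemma 7. Now (5) applies to every monotone $f$. The normal form in Lemma 6 supplies $\chi$, and nesting $c$ over the $e_{{\uparrow}a}$ with $a\in X\cup Y$ supplies $e_{X\cup Y}$. So $C=\mathsf{Mon}$.

**Step 6: conclusion.** Steps 1–5 show that (P₃) forces $C$ to be one of the five clones. Conversely, $\mathsf W$ and $\mathsf W^c$ have (I) by Step 3, and $\mathsf{Str}$ and $\mathsf{Mon}$ have (I) by Lemma 6.

In $\mathsf{Stab}$, disjoint truth sets $X,Y$ are disjoint unions of cones. So the operation that is $1$ on $X$, $0$ on $Y$ and $u$ elsewhere is stable, and (P) holds. Finally, $\mathrm{ite}$ is stable. The operation $\vee_K$ is not, as it is defined at $(1,u)$ and $(u,1)$ but not at $(u,u)$. So $\mathsf{Stab}$ fails (I) by Lemma 7. This completes the proof of Theorem 1. ∎

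## 7. The sum theorem and the corollary

**Proof of Theorem 2.** Let $U$ be the set of valuations giving no premise the value $0$. Let $V$ be the set giving no conclusion the value $1$. The inference is $ts$-valid exactly when $U\cap V=\emptyset$.

As in [4], the right-hand condition of (S) holds exactly when $U$ or $V$ is empty. One direction is immediate, and for the other we take $\chi$ to be a fresh variable. So (S) says that $U$ and $V$ meet whenever both are nonempty.

If $C$ is monotone, both sets are downward closed. If nonempty, both contain $(u,\dots,u)$.

Suppose $C$ is not monotone. If it has a test $\tau$, then $\tau(p)\Rightarrow\tau(p)$ violates (S). Otherwise $\neg u=u$ by Lemma 4. Choose $f\in C$ and $a\le b$ with $f(a)=1\ne f(b)$. Fixing the defined coordinates of $a$ gives an operation $\delta(x_1,\dots,x_k)$ that is $1$ at $(u,\dots,u)$ but not everywhere. For the inference
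$$x_1,\neg x_1,\dots,x_k,\neg x_k\Rightarrow\delta$$
we have $U=\{(u,\dots,u)\}$, while $V$ is nonempty and disjoint from $U$. ∎

**Proof of Corollary 3.**

*Part 1.* Apply Lemma 4 to the conjunctions $x\wedge y$ and $\neg(\neg x\vee\neg y)$ of the scheme. It shows that a nonmonotone scheme defines a truth test, and so has (I).

In a monotone scheme, $\neg u=u$ and the conjunction is weak, strong, $m(x,y)$ or $m(y,x)$. The disjunction is the De Morgan dual of one of these four. The seven schemes with a strong connective, and the scheme with both connectives weak, have (I) by Lemma 6.

The conditional defines $\neg x=\mathrm{ite}(x,0,1)$ and the weak conjunction $\mathrm{ite}(x,y,\mathrm{ite}(y,0,0))$. Together with (3), this shows that each of the remaining eight schemes generates the same clone as $\mathrm{ite}$ and the available constants.

Every nonconstant operation in this clone is strict in some argument. This follows by induction on formulas. If $f$ is nonconstant, $\mathrm{ite}(f,g,h)$ inherits a strict argument from $f$. If $f$ is constant, $\mathrm{ite}(f,g,h)$ equals $g$, $h$ or $\lambda$.

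A connecting formula for the valid inference $\mathrm{ite}(p,q,r)\Rightarrow q,r$ would be $1$ at $(1,1,u)$ and $(0,u,1)$, and $0$ at $(u,0,0)$. It would be nonconstant and strict in no argument. So (P) fails.

*Part 2.* Take the weak connectives with $0,1$ and $G$. All definable operations are stable and preserve $B$. So we are in case (c), and $\vee_K\notin C$. Since $m(x,y)=\neg G(x,\neg y,1)$, we have $\mathrm{ite}\in C$. By Theorem 1, (P) holds and (I) fails.

*Part 3.* The ternary members of $C$ form a finite set, computed by closing the three projections under the connectives. Property (P₃) is a finite check on this set.

*Part 4.* The clone generated by $\mathrm{ite},0,1$ fails (P) by part 1. We show that any two disjoint nonempty truth sets $X,Y\subseteq T^2$ are nevertheless separable.

Both sets are disjoint unions of cones, by stability. The least points of these cones clash pairwise. So $(u,u)$ is not among them, and points of the forms $(a,u)$ and $(u,b)$ cannot both occur. Hence one coordinate, say $x$, is defined throughout $X\cup Y$.

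For $\varepsilon\in B$, the line $x=\varepsilon$ either lies wholly in one of the two sets or meets them only in Boolean points. So a constant or a weak Kleene formula $h_\varepsilon(y)$ separates the sets on that line. Then $\mathrm{ite}(x,h_1(y),h_0(y))$ separates $X$ from $Y$. ∎
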